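\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rp}{\boldsymbol{r}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ir}{\mathrm{I}^{\mathrm{r}}}
\newcommand{\Il}{\mathrm{I}^{\mathrm{l}}}
\newcommand{\La}{\Lambda}
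\newcommand{\De}{\Delta}
\newcommand{\s}{\sigma}

\title[Modular branching from $\GL(n+1)$ to $\GL(n)$]
{A branching law for modular representations of $\GL(n+1)$ and $\GL(n)$ over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field whose residue field has $q$ elements, and let $\ell$ be a prime not dividing $q(q-1)$. Let $\pi$ and $\s$ be irreducible smooth $\overline{\mathbf F}_\ell$-representations of $\GL_{n+1}(F)$ and $\GL_n(F)$. We prove that $\s$ is a quotient of $\pi$ whenever $\pi\nu^{-1/2}$ and $\s$ are quotients of a right and of a left derivative of one and the same irreducible representation. We prove that this condition is also necessary as soon as one of $\pi,\s$ is \emph{thin}. All representations are thin when $\ell$ is banal. For non-banal $\ell$, thin representations include the characters and, more generally, those having fewer segments on each supercuspidal line than the line has points. When both representations are thin, the criterion is a finite computation with multisegments.
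\end{abstract}

\maketitle

\noindent 2010 Mathematics Subject Classification: 22E50

\noindent Keywords and Phrases: Modular representations, Branching laws, Bernstein--Zelevinsky derivatives, Intertwining operators

\section{Introduction}

\subsection{}
Let $F$ be a finite extension of $\mathbf Q_p$, with residue field of cardinality $q$. Write $G_n=\GL_n(F)$, and regard it as a subgroup of $G_{n+1}$ through $g\mapsto\mathrm{diag}(g,1)$. Let $R$ be either $\mathbf C$ or $\overline{\mathbf F}_\ell$ with $\ell\neq p$. Given irreducible smooth $R$-representations $\pi$ of $G_{n+1}$ and $\s$ of $G_n$, we want to decide whether
\[
\Hom_{G_n}(\pi,\s)\neq0 .
\]

Over $\mathbf C$ this space has dimension at most $1$ by \cite{AGRS}. The case of the trivial character $\s$ is due to Prasad \cite{Pr} and Venketasubramanian \cite{Ve}. For representations of Arthur type, the answer was predicted by Gan, Gross and Prasad \cite{GGP2} and established by Chan \cite{Ch1}. Chan \cite{Ch2,Ch3} then gave a criterion for all complex representations: a right derivative of $\pi\nu^{1/2}$ must match a left derivative of $\s$, and a family of ``strong commutativity'' conditions must hold. Here $\nu=|\det|$. Pattanayak \cite{Pa} has turned this criterion into an algorithm.

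\subsection{}
Much less is known modulo $\ell$. Let $e$ be the order of $q$ in $R^\times$. When $e>1$, S\'echerre and Venketasubramanian \cite{SV} solved the problem for the trivial character $\s$, by a case by case study of induced representations. We know of no treatment of a general $\s$ in the literature, even for banal $\ell$.

The complex arguments rely on the Langlands classification and on the choice of an extremal point in the cuspidal support. Modulo $\ell$, the \emph{line} $\{\rho\nu^i\mid i\in\mathbf Z\}$ of a supercuspidal representation $\rho$ is a finite cycle. A support may wind around it many times, and then it has no extremal point.

\subsection{}
\emph{We assume throughout that $e>1$}. For a segment $\De=(\rho,\rho\nu,\dots,\rho\nu^k)$ of supercuspidal representations, let $Z(\De)$ be the corresponding Zelevinsky representation \cite{Vi2,MS2}.

\begin{defi}\label{thin}
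An irreducible representation is \emph{thin} if it is a subquotient of a product $Z(\De_1)\times\dots\times Z(\De_r)$ such that, for every line, the $\De_i$ lying on that line either do not cover it, or are fewer in number than the points of the line.
\end{defi}

Thus $Z(\mathfrak m)$ is thin when the multisegment $\mathfrak m$ has this property. Characters are thin. So is every $Z(\mathfrak m)$ where $\mathfrak m$ consists of at most $e-1$ segments of characters, of arbitrary lengths. If $e>n$, every irreducible representation of $G_n$ is thin: indeed, if $\rho\nu^i\simeq\rho$ for a representation $\rho$ of $G_d$, then central characters show that $e$ divides $id$.

Our main result is the following. Left and right derivatives are recalled in Paragraph \ref{deriv}.

\begin{theo}\label{MAIN}
Let $\pi$ and $\s$ be irreducible representations of $G_{n+1}$ and $G_n$. Consider the conditions:
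\begin{enumerate}
\item[(a)] $\Hom_{G_n}(\pi,\s)\neq0$;
\item[(b)] there is an irreducible representation $\Pi$ of some $G_N$ such that $\pi\nu^{-1/2}$ is a quotient of a right derivative of $\Pi$ and $\s$ is a quotient of a left derivative of $\Pi$.
\end{enumerate}
Then {\rm(b)} always implies {\rm(a)}. If at least one of $\pi,\s$ is thin, then {\rm(a)} implies {\rm(b)}, with $N\leq2n+1$.
\end{theo}

In particular, (a) and (b) are equivalent for all pairs when $e>n$.

\subsection{}
Condition (b) can be made explicit. A finite multiset of supercuspidal representations is \emph{banal} if it does not contain a whole line. For a banal segment $\De$, let $L(\De)$ be the generalized Steinberg representation. If $\tau$ is irreducible, then $\tau\times L(\De)$ and $L(\De)\times\tau$ each have a unique irreducible subrepresentation, denoted $\Ir_\De(\tau)$ and $\Il_\De(\tau)$.

Let $\mathfrak c=(\De_1,\dots,\De_r)$ be a sequence of segments with banal sum. Call it \emph{increasing} if, for all $i$, the first term $\rho$ of $\De_i$ satisfies $\rho\nu^{-1}\notin\De_i+\dots+\De_r$. Call it \emph{decreasing} if, for all $i$, the last term $\rho$ of $\De_i$ satisfies $\rho\nu\notin\De_i+\dots+\De_r$. Put $\Ir_{\mathfrak c}=\Ir_{\De_1}\circ\dots\circ\Ir_{\De_r}$, and define $\Il_{\mathfrak c}$ in the same way.

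\begin{theo}\label{EXPL}
Suppose that $\pi$ and $\s$ are both thin. Then $\Hom_{G_n}(\pi,\s)\neq0$ if and only if there are an increasing sequence $\mathfrak c$ and a decreasing sequence $\mathfrak k$ such that
\[
\Ir_{\mathfrak c}(\pi\nu^{-1/2})\simeq\Il_{\mathfrak k}(\s).
\]
Moreover, the sum of $\mathfrak c$ may be taken inside the supercuspidal support of $\s$, and the sum of $\mathfrak k$ inside that of $\pi\nu^{-1/2}$.
\end{theo}

Only finitely many pairs $(\mathfrak c,\mathfrak k)$ need to be tested. By Lemma \ref{recursion}, the operators $\Ir_\De$ and $\Il_\De$ are composites of the operators attached to segments of length $1$ and of their inverses. Droschl \cite{Dr} has described the action of the latter on multisegments by a combinatorial rule. So, for thin pairs, the branching law is a finite computation with multisegments, in which $F$ and $\ell$ appear only through the cardinalities of the lines. This applies to all pairs when $e>n+1$.

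\begin{exem}
Let $\s$ be the trivial character, which is the situation of \cite{SV}. The proof of Theorem \ref{MAIN} leaves only two candidates for $\Pi$ (see Lemma \ref{floorsupp}). They are $\pi\nu^{-1/2}$ itself and the socle of $\pi\nu^{-1/2}\times\nu^{(n-1)/2}$. Thus $\pi$ is $G_n$-distinguished if and only if the first left derivative of the former, or the second left derivative of the latter, has a trivial quotient.
\end{exem}

\subsection{}
We now outline the proof. A representation $\Pi$ as in (b) will be called a \emph{roof}. It gives a nonzero map
\begin{equation}\label{roofmap}
X\times\pi\nu^{-1/2}\to Y\times\s,
\end{equation}
where $X$ has only generic irreducible quotients and $Y$ has only generic irreducible subrepresentations. We show that the space of all maps \eqref{roofmap} embeds in $\Hom_{G_n}(\pi,\s)$, naturally in $\pi$ and $\s$ (Proposition \ref{inject}). This gives the implication from (b) to (a).

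For the converse, we allow $\pi$ and $\s$ to have arbitrary degrees, and we remove one cuspidal representation at a time. Thinness ensures that this can be done without increasing the dimension of the space of invariant forms, which is therefore at most $1$. From a roof for the smaller pair we build a map \eqref{roofmap} in which one of $\pi,\s$ is replaced by an induced representation. Naturality and uniqueness force this map to come from the pair $(\pi,\s)$. The main work is then to prove that its image is irreducible. No lifting to characteristic $0$ is used.

\subsection{}
Sections \ref{prelim} and \ref{intertw} contain preliminaries. In Section \ref{pieri} we determine the irreducible representations having a given quotient in a derivative, when the removed support is banal. Sections \ref{forms} and \ref{secinject} deal with invariant forms. The induction is carried out in Section \ref{roofs}, and the theorems are deduced in Section \ref{end}.

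\subsection{}
Several ideas come from earlier work. The operators $\Ir_\De$, $\Il_\De$ and their role in branching problems are Chan's, and over $\mathbf C$ Corollary \ref{pierirule} is his exhaustion theorem \cite{Ch2}. Condition (b) is close in spirit to the commutation relations he studies in \cite{Ch3}. The reduction in Section \ref{forms} follows \cite{GGP1,Ch1}. Lemmas \ref{three} and \ref{kkko} go back to Kang, Kashiwara, Kim and Oh \cite{KKKO} and Lapid and M\'inguez \cite{LM}; see \cite{Dr} for the modular case. Our proofs use none of the complex branching theorems. For $R=\mathbf C$ they give another approach to a solved problem, and our concern is the case $R=\overline{\mathbf F}_\ell$.

We do not treat the case $e=1$. We also leave open whether (a) implies (b) when neither $\pi$ nor $\s$ is thin.

\section{Notation and preliminaries}\label{prelim}

\subsection{Modules}
Representations are smooth, with coefficients in $R$. A square root of $q$ in $R$ is fixed; parabolic induction $\times$ and the Jacquet functors $\rp$ are normalized. A \emph{module} of degree $n\geq0$ is a representation of $G_n$ of finite length. Its \emph{constituents} are its irreducible subquotients.

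Let $A^\vee$ be the contragredient of $A$. Let $A^\theta$ be the twist of $A$ by $g\mapsto{}^tg^{-1}$, and put $A^\#=(A^\theta)^\vee$. The functor $\#$ is an exact contravariant involution on modules, and $(A\times B)^\#=B^\#\times A^\#$. Since $e>1$, the characteristic of $R$ is not $2$. So the Gelfand--Kazhdan theorem holds: $\pi^\#\simeq\pi$ for irreducible $\pi$ (see \cite[Remarque 2.7]{MS2}). \emph{Dualizing} always means applying $\#$.

For a submodule $U\subseteq A\times B$, there is a smallest $A'\subseteq A$ such that $U\subseteq A'\times B$. If $A'=A$, we say that $A$ is \emph{minimal for} $U$. The same terminology applies to $B$.

\begin{lemm}[\cite{KKKO}, {\cite[Corollary 2.2]{LM}}, \cite{Dr}]\label{three}
Let $U\subseteq A\times B$ and $V\subseteq B\times C$ be submodules.
\begin{enumerate}
\item If $U\times C\subseteq A\times V$, there is $B'\subseteq B$ with $U\subseteq A\times B'$ and $B'\times C\subseteq V$.
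\item If $A\times V\subseteq U\times C$, there is $B'\subseteq B$ with $V\subseteq B'\times C$ and $A\times B'\subseteq U$.
\end{enumerate}
In particular, if $B$ is irreducible, $V\neq0$ and $f$ is a nonzero map defined on $A\times B$, then $f\times1$ is nonzero on $A\times V$.
\end{lemm}

\subsection{Supports}\label{supports}
We write $\supp(\pi)$ for the supercuspidal support of an irreducible $\pi$, and $\leq$ for inclusion of multisets. The category of smooth representations is a product of blocks indexed by the inertial classes of supports. Irreducible representations with different supports have no nontrivial extensions \cite{He1}. Cuspidal representations are generic. The support of a cuspidal, non-supercuspidal representation contains a line. There is exactly one generic irreducible representation with a given support \cite{Vi1,Vi2}.

Let $\rho$ be cuspidal. A module \emph{ends with} $\rho$ if one of its Jacquet modules has a constituent $\tau\otimes\rho$. It \emph{begins with} $\rho$ if one has a constituent $\rho\otimes\tau$. When $\rho$ is supercuspidal, these constituents make up a direct summand of the Jacquet module. Hence an irreducible $\pi$ ending with a supercuspidal $\rho$ embeds in $\pi'\times\rho$ for some irreducible $\pi'$. Dually, it is a quotient of $\rho\times\pi'$.

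\begin{lemm}\label{thinlem}
Let $\s$ be thin.
\begin{enumerate}
\item If $\s$ embeds in $\s'\times\rho$ with $\s',\rho$ irreducible, then $\s'$ is thin. The contragredient $\s^\vee$ is thin.
\item Consider all generic irreducible $\kappa$ such that some $\tau\otimes\kappa$ is a constituent of a Jacquet module of $\s$. The union of their supports is banal. The same holds with $\kappa\otimes\tau$.
\end{enumerate}
\end{lemm}

\begin{proof}
A nonzero Jacquet module of $Z(\De)$ is $Z(\De')\otimes Z(\De'')$, where $\De'$ is an initial part of $\De$ and $\De''$ is the rest. Moreover $Z(\De'')$ is generic only if $\De''$ has length at most $1$ (see \cite[V.9.1]{Vi2}). We also have $Z(\De)^\vee=Z(\De^\vee)$. The geometric lemma now gives (1). It also shows that $\supp(\kappa)$ consists of last terms (resp.\ first terms) of the segments of Definition \ref{thin}, and these do not cover any line.
\end{proof}

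\subsection{Derivatives}\label{deriv}
Let $\psi$ be a generic character of the upper unipotent subgroup $U_k$ of $G_k$. Put $W_k=\Ind_{U_k}^{G_k}\psi$, and write $\Wh$ for the exact functor of $(U_k,\psi)$-coinvariants. A module $A$ is \emph{generic} if $\Wh(A)\neq0$. We have $\Wh(A\times B)\simeq\Wh(A)\otimes\Wh(B)$.

For $A$ of degree $n$, the \emph{right derivative} $A^{(k)}$ is obtained by applying $\Wh$ to the second factor of $\rp_{(n-k,k)}A$. The \emph{left derivative} ${}^{(k)}A$ is obtained by applying $\Wh$ to the first factor of $\rp_{(k,n-k)}A$. For modules $A,B$ we have
\[
\Hom(A^{(k)},B)=\Hom(A,B\times W_k),\qquad \Hom({}^{(k)}A,B)=\Hom(A,W_k\times B).
\]

A \emph{Whittaker module} is a module $Y$ with $\dim\Wh(Y)=1$ all of whose nonzero submodules are generic. It embeds in $W_k$, uniquely up to a scalar, and its constituents all have the same support, denoted $\supp(Y)$. A module $X$ is \emph{co-Whittaker} if $X^\#$, or equivalently $X^\vee$, is a Whittaker module. The endomorphisms of such modules are scalars.

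\begin{lemm}\label{whit}
Let $\Pi,\tau$ be irreducible. Then $\tau$ is a quotient of a left (resp.\ right) derivative of $\Pi$ if and only if $\Pi$ embeds in $Y\times\tau$ (resp.\ $\tau\times Y$) for some Whittaker module $Y$.
\end{lemm}

\begin{proof}
Suppose that $\Pi\subseteq Y\times\tau$ with $Y\subseteq W_k$ minimal. Then $Y$ is a generic module. Let $Y_1\subseteq Y$ be maximal among the submodules with $Y/Y_1$ generic. Then $Y/Y_1$ is a Whittaker module, and $\Pi\to(Y/Y_1)\times\tau$ is nonzero by minimality. The converse is clear, and the other side is symmetric.
\end{proof}

Let $Y\subseteq W_y$ be a Whittaker module, and write $D$ for the left derivative of order $y$. A map $\phi:A\to Y\times B$ has an adjoint $\overline\phi:DA\to B$. The open and the closed cell of the geometric lemma give natural maps
\[
\op:X\times DA\hookrightarrow D(X\times A),\qquad \cl:D(A\times X)\twoheadrightarrow DA\times X .
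\]
Both are transitive in $X$, and they commute with each other on a product $X\times A\times X'$. We have $\overline{\phi\times1}=(\overline\phi\times1)\circ\cl$. The \emph{floor} of a map $\phi:X\times A\to Y\times B$ is
\[
\phi^0=\overline\phi\circ\op:X\times DA\to B .
\]

\subsection{The modules $\La(C)$}
Let $\De=(\rho,\dots,\rho\nu^k)$ be a banal segment. Then $L(\De)$ is the unique irreducible submodule of $\rho\nu^k\times\dots\times\rho$. Write $\De^+=(\rho,\dots,\rho\nu^{k+1})$. The following facts hold as in the complex case (see \cite{MS1} and \cite[\S7]{MS2}).

\begin{itemize}
\item The representation $L(\De)$ is generic.
\item A product of representations $L(\De_i)$ is irreducible if the $\De_i$ are pairwise unlinked, and its factors may then be permuted. A banal segment is not linked to any of its subsegments. It is linked to a single supercuspidal $\rho'$ only if $\rho'$ is $\rho\nu^{-1}$ or $\rho\nu^{k+1}$.
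\item If $\De^+$ is banal, then $\rho\nu^{k+1}\times L(\De)$ has length $2$, and its unique irreducible submodule is $L(\De^+)$.
\end{itemize}

Let $C$ be a banal multiset. An element $\rho\in C$ is \emph{minimal} if $\rho\nu^{-1}\notin C$. Order the elements $\rho_1,\dots,\rho_r$ of $C$ so that $\rho_j\not\simeq\rho_i\nu$ for $i<j$, and put
\[
\La(C)=\rho_1\times\dots\times\rho_r,\qquad X(C)=\La(C)^\#.
\]
Up to isomorphism, this does not depend on the order chosen.

\begin{lemm}\label{lambda}
Let $C$ be banal.
\begin{enumerate}
\item Let $\De\leq C$ be a segment whose first term is minimal in $C$. Then $\La(C-\De)\times L(\De)$ is isomorphic to a submodule $\La_\De$ of $\La(C)$. If $\De^+\leq C$, then $\La_{\De^+}\subseteq\La_\De$.
\item The module $\La(C)$ is a Whittaker module, and every Whittaker module with support $C$ embeds in it.
\item If a submodule $Z\subseteq\La(C)$ begins with a cuspidal $\rho$, then $\rho\in C$ and there is a nonzero map $Z\to\rho\times\La(C-\rho)$.
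\end{enumerate}
\end{lemm}

\begin{proof}
For $\De$ of length $1$ we have $\La_\De=\La(C)$. Suppose that $\La_\De$ has been constructed. Let $\rho'$ be the last term of $\De^+$, and let $k$ be its multiplicity in $C-\De$. Write $\La(C-\De)=A\times\rho'^{\times k}\times B$, where $B$ is the product of those factors which are terms of $\De$. If $k\geq1$, then
\begin{equation}\label{shape}
\La_\De\simeq A\times\rho'^{\times k}\times L(\De)\times B\ \supseteq\ A\times\rho'^{\times(k-1)}\times L(\De^+)\times B\simeq\La(C-\De^+)\times L(\De^+).
\end{equation}
This proves (1).

Apply (1) repeatedly, with $\De$ as long as possible each time. This embeds in $\La(C)$ a product of $L(\De_i)$ with pairwise unlinked $\De_i$, which is irreducible and generic. Now group the equal factors of $\La(C)$. The corresponding Jacquet module contains the irreducible representation $\bigotimes_\rho\rho^{\times k_\rho}$ exactly once, and by Frobenius reciprocity every nonzero submodule accounts for it. So $\La(C)$ has an irreducible socle, and it is a Whittaker module.

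Let $Z$ be a Whittaker module with support $C$. It has the same socle as $\La(C)$. So $\rho_1\otimes\dots\otimes\rho_r$ is a constituent, hence a quotient, of a Jacquet module of $Z$. The resulting map $Z\to\La(C)$ has generic image, so it is injective. This proves (2).

Finally, the cuspidal representations with which $\La(C)$ begins belong to $C$. The direct summand of the Jacquet module of $\La(C)$ attached to $\rho$ is filtered by copies of $\rho\otimes\La(C-\rho)$. The corresponding summand for $Z$ is nonzero, so it maps nontrivially to one of these copies. This proves (3).
\end{proof}

\section{Intertwining operators}\label{intertw}

\subsection{Leading terms}
In this section $\delta$ is a module such that $\delta\times\delta$ is irreducible. Let $\delta_t$ be its twist by $t^{\mathrm{val}\circ\det}$, where $t$ is an indeterminate. For every module $A$ there is a standard intertwining operator over $R(t)$:
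\[
J_A:\delta_t\times A\to A\times\delta_t .
\]
It is characterized by the fact that its adjoint is the identity on the open cell $A\otimes\delta_t\subseteq\rp(\delta_t\times A)$. We refer to \cite[\S7]{Da}, \cite{MT} and \cite{Dr}. The operator is natural in $A$, multiplicative in $\delta$, and invertible for irreducible $A$. It satisfies
\begin{equation}\label{mult}
J_{A\times B}=(1\times J_B)(J_A\times1),\qquad (J_A)^\#=J_{A^\#},\qquad \cl\circ D(J_A)\circ\op=J_{DA}.
\end{equation}
The last formula holds for any left derivative $D$. It follows from the first one and from the normalization, by naturality for the canonical map $A\to W_y\times DA$.

For $A\neq0$, let $\mu(A)\geq0$ be the order of the pole of $J_A$ at $t=1$, and let
\[
j_A:\delta\times A\to A\times\delta
\]
be the leading coefficient. We have $\mu(A^\#)=\mu(A)$. If $A'$ is a nonzero subquotient of $A$, then $\mu(A')\leq\mu(A)$. The map induced by $j_A$ on $\delta\times A'$ is $j_{A'}$ if equality holds, and it is zero otherwise.

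If $\mu(A)>0$, the adjoint of $j_A$ vanishes on the open cell. By the geometric lemma, it follows that $\mu(A)=0$ when $\delta=\rho$ is cuspidal and $A$ does not end with $\rho$. In the same way, the standard operator $A\times\rho\to\rho\times A$ is regular at $t=1$ when $A$ does not begin with $\rho$.

For irreducible $B$, let $m(B)$ be the largest integer such that $(t-1)^{-m(B)}J_B^{-1}$ is regular at $t=1$. Let $j'_B:B\times\delta\to\delta\times B$ be its value there, which is nonzero. If $\delta\times B$ is irreducible, then $j'_B=j_B^{-1}$ and $m(B)=\mu(B)$. If $B=B_1\times\dots\times B_k$ is given as a product of irreducible modules, we put $m(B)=\sum m(B_i)$, and we let $j'_B$ be the composite of the $j'_{B_i}$. We write $m(C)$ for $m(\La(C))$.

\begin{lemm}\label{lower}
Let $\tau$ be irreducible, let $B$ be a product of irreducible modules, and let $0\neq U\subseteq\tau\times B$. Then $\mu(U)\geq\mu(\tau)+m(B)$. On $\delta\times U$, the map $(1\times j'_B)\,j_U$ is equal to $j_\tau\times1$ if equality holds, and it is zero otherwise.
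\end{lemm}

\begin{proof}
We have $(1\times J_B^{-1})J_U=J_\tau\times1$ on $\delta_t\times U$. By Lemma \ref{three}, $j_\tau\times1$ is nonzero on $\delta\times U$. Now compare the orders and the leading terms.
\end{proof}

\begin{lemm}\label{kkko}
Let $0\neq U\subseteq A\times\delta$, with $A$ minimal for $U$.
\begin{enumerate}
\item The image of $j_A$ is contained in $U$, and $\mu(U)=\mu(A)+\mu(\delta)$.
\item If $U$ is irreducible and $\mu(A')=\mu(A)$ for all nonzero $A'\subseteq A$, then $A$ is irreducible.
\item If $A$ is irreducible, the image of $j_A$ is the unique irreducible submodule of $A\times\delta$. Dually, $\delta\times A$ has an irreducible cosocle.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $j_\delta$ is a nonzero scalar. Hence
\begin{equation}\label{coeff}
\text{the coefficient of $(t-1)^{-\mu(A)-\mu(\delta)}$ in $J_{A\times\delta}$ is a nonzero multiple of $j_A\times1$.}
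\end{equation}
By naturality, $j_A\times1$ maps $\delta\times U$ into $U\times\delta$. Lemma \ref{three} and the minimality of $A$ then give $j_A(\delta\times A)\subseteq U$. They also show that $j_A\times1$ is nonzero on $\delta\times U$. This proves (1), and (3) follows. In the situation of (2), we have $U=j_A(\delta\times A')\subseteq A'\times\delta$ for every nonzero $A'$. So $A'=A$.
\end{proof}

\subsection{Descent to a derivative}
The next lemma transfers a factor $\delta$ from a module to an irreducible quotient of one of its left derivatives.

\begin{lemm}\label{descent}
Let $A$ be a module such that $\mu(A'')=\mu(A)$ for every nonzero quotient $A''$ of $A$. Let $I\subseteq A\times\delta$ be the image of $j_A$. Let $D$ be a left derivative, and let $s:DI\to\s$ be a map to an irreducible module. Assume that
\[
g=s\circ D(j_A)\circ\op:\delta\times DA\to\s
\]
is nonzero. Let $s_1:DA\to\Sigma$ be the smallest quotient such that $g$ factors through $\delta\times\Sigma$. Then $\Sigma$ is irreducible, and there is an embedding $\iota:\s\to\Sigma\times\delta$ such that $\iota\circ s=(s_1\times1)\circ\cl$ on $DI$.
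\end{lemm}

\begin{proof}
Write $g_1:\delta\times\Sigma\to\s$ for the map induced by $g$. It is nonzero on $\delta\times\Sigma'$ for every nonzero $\Sigma'\subseteq\Sigma$. Put $h=(s_1\times1)\circ\cl:DI\to\Sigma\times\delta$.

Consider the coefficient of $(t-1)^{-\mu(A)-\mu(\delta)}$ in $J_{DI}$. By \eqref{mult} and \eqref{coeff}, its composite with $s\times1$ is a nonzero multiple of $(g_1\times1)(1\times h)$. By naturality, this composite kills $\delta\times\Ker(s)$. By Lemma \ref{three} and the above property of $g_1$, we get $h(\Ker(s))=0$. Thus $h=\iota\circ s$ for some $\iota:\s\to\Sigma\times\delta$.

Let $\Sigma''$ be a nonzero quotient of $\Sigma$, and let $A''\neq0$ be the image of the corresponding map $A\to W_y\times\Sigma''$. Since $\mu(A'')=\mu(A)$, the map $I\to A''\times\delta$ is nonzero. Its adjoint $DI\to\Sigma''\times\delta$ is therefore nonzero, and it is induced by $h$. So $\iota$ is injective, and $\Sigma$ is minimal for $\iota(\s)$.

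By \eqref{mult} again, $\iota\circ g_1$ is the coefficient of $(t-1)^{-\mu(A)}$ in $J_\Sigma$. For any nonzero $\Sigma'\subseteq\Sigma$, naturality gives
\[
\iota(\s)=\iota g_1(\delta\times\Sigma')\subseteq\Sigma'\times\delta .
\]
Hence $\Sigma'=\Sigma$.
\end{proof}

\section{A Pieri rule}\label{pieri}

Let $\De$ be a segment such that $\De^+$ is banal, and let $\rho'$ be the last term of $\De^+$. Put $\delta=L(\De)$ and $\delta^+=L(\De^+)$. The modules $\rho'\times\delta$ and $\delta\times\rho'$ are dual to each other, nonsplit of length $2$, and not isomorphic. Therefore
\begin{equation}\label{ranktwo}
\Ker(j'_{\rho'})=\delta^+=\mathrm{Im}(j_{\rho'}),\qquad \mu(\delta^+)=\mu(\rho')+\mu(\delta),
\end{equation}
where the last two equalities come from Lemma \ref{kkko}.

\begin{prop}\label{peel}
Let $C$ be banal, and let $\rho_0$ be a minimal element of $C$. Let $\tau$ and $\Pi\subseteq\tau\times\La(C)$ be irreducible. Let $\De\leq C$ be the longest segment with first term $\rho_0$ such that $\Pi\subseteq\tau\times\La_\De$, and put $\delta=L(\De)$. Then there is an irreducible $\Pi_1\subseteq\tau\times\La(C-\De)$ such that
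\[
\Pi\subseteq\Pi_1\times\delta\quad\text{and}\quad\mu(\Pi_1)=\mu(\tau)+m(C-\De).
\]
\end{prop}

\begin{proof}
Write $j'$ for the map $j'_{\La(C-\De)}$, which is defined on $\La_\De$. We claim that its kernel is $\La_{\De^+}$ if $\De^+\leq C$, and that it is zero otherwise.

The map $j'$ moves $\delta$ to the left, one factor at a time. With the notation of \eqref{shape}, every step is an isomorphism except the $k$ steps across $\rho'$. By \eqref{ranktwo}, the first of these has kernel $\La_{\De^+}$, so its image is not generic. The kernels of the later ones are isomorphic to $\La_{\De^+}$. They are thus Whittaker modules, and they meet a non-generic submodule trivially. The claim follows.

By the choice of $\De$, the map $1\times j'$ is nonzero on $\Pi$. Let $A\subseteq\tau\times\La(C-\De)$ be the smallest submodule such that $\Pi\subseteq A\times\delta$. By Lemma \ref{kkko}, $\Pi$ is the image of $j_A$. Hence $(1\times j')j_A\neq0$, and Lemma \ref{lower} gives $\mu(A)=\mu(\tau)+m(C-\De)$. By the same lemma, no nonzero submodule of $A$ has a smaller $\mu$. So $A$ is irreducible, by Lemma \ref{kkko}(2).
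\end{proof}

\begin{coro}\label{pierirule}
Let $C$ be banal and $\tau$ be irreducible. The irreducible submodules of $\tau\times\La(C)$ are the $\Ir_{\mathfrak c}(\tau)$, for $\mathfrak c$ increasing with sum $C$. Those of $\La(C)\times\tau$ are the $\Il_{\mathfrak k}(\tau)$, for $\mathfrak k$ decreasing with sum $C$.
\end{coro}

\begin{proof}
The first assertion follows by induction from Proposition \ref{peel} and Lemma \ref{lambda}(1). The second one follows by applying $\theta$.
\end{proof}

\begin{lemm}\label{recursion}
Let $\De$ be a banal segment of length at least $2$ with first term $\rho$, and let ${}^-\De=\De-\rho$. Let $\tau$ be irreducible, and write $\tau=(\Ir_\rho)^c(\tau_0)$ with $c$ maximal. Then
\[
\Ir_\De(\tau)\simeq(\Ir_\rho)^{c+1}\circ\Ir_{{}^-\De}(\tau_0).
\]
The symmetric formula holds for $\Il_\De$.
\end{lemm}

\begin{proof}
Since $\rho^{\times c}\times L(\De)$ is irreducible, $\Ir_\De(\tau)$ embeds in $\tau_0\times L({}^-\De)\times\rho^{\times(c+1)}$. The module $\tau_0\times L({}^-\De)$ does not end with $\rho$. So, for $\delta=\rho^{\times(c+1)}$, all its nonzero submodules have $\mu=0$. By Lemma \ref{kkko}(2), $\Ir_\De(\tau)$ embeds in $\Ir_{{}^-\De}(\tau_0)\times\delta$. We conclude by Lemma \ref{kkko}(3).
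\end{proof}

\section{Invariant forms in arbitrary degrees}\label{forms}

\subsection{The mirabolic subgroup}
Let $P_k\subseteq G_k$ be the subgroup of matrices with last row $(0,\dots,0,1)$. Put $\Gamma_k=\mathrm{ind}_{U_k}^{P_k}\psi$, and write $\Bil$ for $P_k$-invariant bilinear forms. We use the exact functors $\Phi^\pm$ of Bernstein and Zelevinsky. We also use their products $\tau\times A$ and $A\times\tau$ of a representation $\tau$ of $P_k$ with a representation $A$ of $G_n$. When $\tau$ is the restriction of a representation of $G_k$, these are the contributions of the open and of the closed $P_{k+n}$-orbit to the usual products.

By \cite[\S3 and 4.13]{BZ} and \cite[III.1]{Vi1}, we have $\Phi^-\Phi^+=\mathrm{id}$, the functors $\Phi^\pm$ commute with $\tau\mapsto A\times\tau$, and
\begin{equation}\label{bz}
\Bil(\tau',\Phi^+\tau)=\Bil(\Phi^-\tau',\tau),\qquad \Gamma_{k+1}\times A=\Phi^+(\Gamma_k\times A),\qquad\Phi^-(\Gamma_1\times A)=A|_{P_n}.
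\end{equation}
For cuspidal $\rho$ of degree $d$ we have $\rho|_{P_d}=\Gamma_d$. This gives an exact sequence
\begin{equation}\label{cuspseq}
0\to\Gamma_{d+1}\to\Gamma_1\times\rho\to\rho\times\Gamma_1\to0 .
\end{equation}

Let $A,A'$ be modules of degrees $n,m$, and let $N>n,m$. We put
\[
\Pp(A,A')=\Bil(\Gamma_{N-n}\times A,\Gamma_{N-m}\times A'),\qquad \Bb(A,B)=\Pp(A,B^\vee).
\]
By \eqref{bz}, these spaces do not depend on $N$. The space $\Pp$ is symmetric in its two arguments. The functor $\Bb$ is left exact, contravariant in $A$ and covariant in $B$.

The representation $\Gamma_1\times A'$ is the unnormalized compact induction of $A'\nu^{-1/2}$ from $G_m$ to $P_{m+1}$. So, for any representation $\tau$ of $P_N$ and any module $B$ of degree $m$,
\begin{equation}\label{frob}
\Bil(\tau,\Gamma_{N-m}\times B^\vee)=\Hom_{G_m}\big((\Phi^-)^{N-m-1}(\tau)\,\nu^{1/2},B\big).
\end{equation}
In particular
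\begin{equation}\label{corank}
\Bb(A,B)=\Hom_{G_m}(A\nu^{1/2},B)\quad\text{if }n=m+1 .
\end{equation}

\subsection{Removing a cuspidal representation}

\begin{prop}\label{remove}
Let $\rho$ be cuspidal, and let $A,B$ be modules.
\begin{enumerate}
\item If $B$ does not end with $\rho\nu$, then $\dim\Bb(\rho\times A,B)\leq\dim\Bb(A,B)$.
\item If $A$ does not end with $\rho$, then $\dim\Bb(A,B\times\rho)\leq\dim\Bb(A,B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply \eqref{cuspseq} by $A$ and apply $(\Phi^+)^{k-1}$, with $k$ large. We get
\[
0\to\Gamma_{k+d}\times A\to\Gamma_k\times(\rho\times A)\to\rho\times(\Gamma_k\times A)\to0 .
\]
Restricting a product $\rho\times\tau$ from $P_{m+1}$ to $G_m$ gives $\rho\nu^{1/2}\times\tau|_{G_{m-d}}$. So \eqref{frob} yields an exact sequence
\begin{equation}\label{les}
0\to\Hom(\rho\nu\times E,B)\to\Bb(\rho\times A,B)\to\Bb(A,B)\to\Ext^1(\rho\nu\times E,B)
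\end{equation}
for some smooth representation $E$. The outer terms are to be read as $0$ if $m<d$. If the first term is nonzero, some constituent of $B$ is a quotient of $\rho\nu\times E$. It then embeds in $E^\#\times\rho\nu$, so $B$ ends with $\rho\nu$. This proves (1).

To prove (2) we show that
\begin{equation}\label{sym}
\Pp(A,A')\simeq\Pp(A^\theta\nu^{-1},A'^\theta).
\end{equation}
If $n=m+1$, this follows from \eqref{corank}, since $g\mapsto{}^tg^{-1}$ preserves $G_m$. In general, let $\chi$ be a character of $G_1$ which is not inertially equivalent to any member of the supports of the constituents of $A,A'$ and their contragredients. There are infinitely many inertial classes of such characters. For $\rho=\chi$ and $B=A'^\vee$, the outer terms of \eqref{les} vanish by the block decomposition. So $\Pp(\chi\times A,A')\simeq\Pp(A,A')$.

Moreover $\chi\times A\simeq A\times\chi$. Indeed, the standard operator is regular, and it is an isomorphism on each constituent by \cite[Proposition 5.9]{MS2}. Thus neither side of \eqref{sym} changes when $A$ or $A'$ is multiplied by $\chi$. Repeating this reduces \eqref{sym} to the case $n=m+1$.

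By the symmetry of $\Pp$, we can rewrite \eqref{sym} as $\Bb(A,B)\simeq\Bb(B^\#,A^\#\nu)$. This turns (1) into (2).
\end{proof}

\begin{coro}\label{steps}
Let $\pi,\s$ be irreducible, of arbitrary degrees, with $\s$ thin. Then $\dim\Bb(\pi,\s)\leq1$. If the degrees are not both $0$, one of the following holds, with $\pi'$, resp.\ $\s'$, irreducible.
\begin{enumerate}
\item[(A)] The module $\pi$ is a quotient of $\rho\times\pi'$ with $\rho$ cuspidal, and
\[
\dim\Bb(\pi,\s)\leq\dim\Bb(\rho\times\pi',\s)\leq\dim\Bb(\pi',\s)\leq1 .
\]
\item[(B)] The module $\s$ embeds in $\s'\times\rho$ with $\rho$ supercuspidal and $\s'$ thin, $\pi$ does not end with $\rho$, and
\[
\dim\Bb(\pi,\s)\leq\dim\Bb(\pi,\s'\times\rho)\leq\dim\Bb(\pi,\s')\leq1 .
\]
\end{enumerate}
\end{coro}

\begin{proof}
We use induction on the sum of the degrees. If both are $0$, then $\Bb(\pi,\s)=R$. If only $\s$ has degree $0$, write $\pi$ as a quotient of some $\rho\times\pi'$, and (A) holds by Proposition \ref{remove}(1).

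Otherwise, Lemma \ref{thinlem} shows that the cuspidal representations with which $\s$ ends are supercuspidal and form a nonempty banal set. Choose $\rho$ in this set such that $\rho\nu$ is not in it. By Proposition \ref{remove}, (A) holds if $\pi$ ends with $\rho$, and (B) holds if it does not.
\end{proof}

\section{From intertwining maps to invariant forms}\label{secinject}

No thinness assumption is made in this section. Its goal is the following result.

\begin{prop}\label{inject}
Let $X$ be a co-Whittaker module and $Y$ be a Whittaker module. For modules $A,B$ with $\deg X+\deg A=\deg Y+\deg B$, there is an injective linear map
\[
\Hom(X\times A,Y\times B)\to\Bb(A,B),
\]
natural in $A$ and $B$.
\end{prop}

\subsection{The Bernstein centre}
Let $\mathfrak Z_n$ be the centre of the category of smooth representations of $G_n$ over the Witt vectors of $R$, or over $\mathbf C$ if $R=\mathbf C$. It acts on all $R$-representations of $G_n$. We need two known facts.

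\begin{theo}\label{centre}
\begin{enumerate}
\item If $\mathfrak Z_n$ acts by scalars on a nonzero module $Y\subseteq W_n$, then $\dim\Wh(Y)=1$.
\item There are monic polynomials $\mathsf P_n(\gamma)\in\mathfrak Z_n[T]$, for $\gamma$ in the Weil group of $F$, whose coefficients generate each block of $\mathfrak Z_n$ as an algebra. For $A,B$ of degrees $n,m$, the polynomial $\mathsf P_{n+m}(\gamma)$ acts on $A\times B$ as $\mathsf P_n(\gamma)\mathsf P_m(\gamma)$.
\end{enumerate}
\end{theo}

Assertion (1) holds because, on each block, the Whittaker coinvariants of the Gelfand--Graev representation are free of rank $1$ over the centre (\cite[\S5]{He2}, and \cite{BH} over $\mathbf C$).

In (2), $\mathsf P_n(\gamma)$ is the characteristic polynomial of $\gamma$ in the semisimple Langlands parameter. Helm and Moss \cite{HM} identify each block of $\mathfrak Z_n$ with a ring of invariant functions on a scheme of parameters. By \cite[Theorem VIII.3.6]{FS}, such a ring is generated by the invariants of tuples of matrices. By \cite{Do}, these are generated by coefficients of characteristic polynomials. For the compatibility of the centre with induction, see \cite{He3}; the product formula can be checked in characteristic $0$. Over $\mathbf C$, one replaces \cite{HM} by Bernstein's description of the centre.

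\begin{coro}\label{rankone}
Let $X$ be co-Whittaker and $\kappa$ be irreducible. Let $X\to Y\times\kappa$ be a nonzero map, where $Y\subseteq W_z$ is minimal for the image. Then $\dim\Wh(Y)=1$.
\end{coro}

\begin{proof}
Let $c$ be the degree of $\kappa$. The polynomials $\mathsf P_{z+c}(\gamma)$ and $\mathsf P_c(\gamma)$ act by scalar polynomials on $X$ and on $\kappa$. By the minimality of $Y$, the product $\mathsf P_z(\gamma)\mathsf P_c(\gamma)$ acts on $Y$ by a scalar polynomial. Dividing by the monic scalar polynomial $\mathsf P_c(\gamma)$, we see that $\mathsf P_z(\gamma)$ does so too. All constituents of $Y$ have the support $\supp(X)-\supp(\kappa)$, so $Y$ lies in one block. Now apply Theorem \ref{centre}.
\end{proof}

\subsection{The bottom of the mirabolic filtration}
Let $X$ be a representation of $G_k$, with $k\geq1$. Let $X^\circ\simeq\Gamma_k\otimes\Wh(X)$ be the smallest term of its Bernstein--Zelevinsky filtration. It can be formed with respect to the stabilizer of any nonzero linear form on $F^k$. If $X$ is co-Whittaker, then $X^\circ\simeq\Gamma_k$, and it generates $X$ under $G_k$. For a representation $E$ of $G_z\times G_c$, we form $E^\circ$ with respect to $P_z$.

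\begin{lemm}\label{bottom}
Let $X$ be co-Whittaker of degree $z+c$, with $z\geq1$, and put $E=\rp_{(z,c)}X$. Form $X^\circ$ with respect to the stabilizer $P$ of the $z$-th coordinate form. Then the image of $X^\circ$ in $E$ is $E^\circ$, and it generates $E$ under $G_z$.
\end{lemm}

\begin{proof}
We ignore the modulus characters. Let $S$ be the image of $X^\circ$. It is stable under $P\cap(G_z\times G_c)=P_z\times G_c$. Let $E_1$ be a nonzero quotient of $E$. The map $X\to\Ind(E_1)$ is nonzero, hence nonzero on $X^\circ$, and it maps $X^\circ$ into $\Ind(E_1)^\circ$.

The open $P$-orbit in the Grassmannian contains the base point. By \cite[4.13]{BZ}, the functions in $\Ind(E_1)^\circ$ are supported on this orbit, and their values at $1$ lie in $E_1^\circ$. Since $P$ is transitive on the orbit, $S$ has a nonzero image in $E_1$. Taking $E_1=E$, we also get $S\subseteq E^\circ$. Hence $S$ generates $E$ under $G_z$, and $S=\Gamma_z\otimes S_0$ for a submodule $S_0$ of ${}^{(z)}X$.

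Suppose that $S_0\neq{}^{(z)}X$, and choose an irreducible quotient $\kappa$ of ${}^{(z)}X/S_0$. The corresponding map $E\to W_z\otimes\kappa$ has image $E_1=Y\otimes\kappa$, and $\dim\Wh(Y)=1$ by Corollary \ref{rankone}. So $E_1^\circ=\Gamma_z\otimes\kappa$, and the map $E^\circ\to E_1^\circ$ is induced by ${}^{(z)}X\to\kappa$. It therefore kills $S$, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{inject}}
We may assume that $X$ and $Y$ have positive degrees $k$ and $k'$. Indeed, we can replace a map $\phi$ by $1\times\phi:\chi\times X\times A\to\chi\times Y\times B$, where $\chi$ is a character inertially inequivalent to all members of $\supp(X)$ and $\supp(Y)$.

Put $X'=Y^\vee$, $A'=B^\vee$ and $N=k+\deg A$. A map $X\times A\to Y\times B$ is the same as a $G_N$-invariant linear form $\Phi$ on $(X\times A)\otimes(X'\times A')$. Its restriction to
\begin{equation}\label{openpart}
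(X^\circ\times A)\otimes(X'^\circ\times A')\simeq(\Gamma_k\times A)\otimes(\Gamma_{k'}\times A')
\end{equation}
is an element of $\Bb(A,B)$, and this construction is natural. Let $\Phi\neq0$. We must show that its restriction is nonzero.

Put $V=F^N$, and consider the space of pairs $(U,U')$ of subspaces of $V$ of dimensions $k,k'$. The space on which $\Phi$ is defined consists of the sections of an equivariant sheaf on this space. The fibre at $(U,U')$ is $X\otimes A\otimes X'\otimes A'$. Up to characters, the four factors are acted on through $U$, $V/U$, $U'$ and $V/U'$.

Let $l$ be a nonzero linear form on $V$, with stabilizer $P$. The space \eqref{openpart}, formed with respect to $P$, consists of the sections of a subsheaf. This subsheaf lives on the open set where $l|_U$ and $l|_{U'}$ are nonzero. Its fibre there is $X^\circ\otimes A\otimes X'^\circ\otimes A'$, formed with respect to $l|_U$ and $l|_{U'}$. All nonzero forms $l$ are conjugate, so we are free to choose $l$.

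The $G_N$-orbits are indexed by the dimension $z$ of $U\cap U'$. Let $O$ be the orbit with smallest $z$ in the support of $\Phi$. It is open in this support, so $\Phi$ induces a nonzero invariant form on the compactly supported sections over $O$. By Frobenius reciprocity, this corresponds to a nonzero linear form $\varphi$ on the fibre at a point $(U,U')\in O$. The form $\varphi$ is an eigenvector for the stabilizer $H$ of that point.

Put $V_0=U\cap U'$. Choose $l$ nonzero on $V_0$ if $z>0$, and nonzero on both $U$ and $U'$ if $z=0$. Such forms make up an open $H$-orbit, so the $P$-orbit of $(U,U')$ is open in $O$. It is therefore enough to prove that $\varphi$ is nonzero on $X^\circ\otimes A\otimes X'^\circ\otimes A'$.

If $z=0$, then $H$ maps onto $\GL(U)\times\GL(U')$. Since $X^\circ$ and $X'^\circ$ generate $X$ and $X'$, we are done.

If $z>0$, then $H$ contains all automorphisms $1+f$ with $f(V)\subseteq V_0$. They act trivially on $V/V_0$. On $U+U'$, they induce the whole of
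\[
\GL(V_0)\ltimes\big(\Hom(U/V_0,V_0)\times\Hom(U'/V_0,V_0)\big).
\]
So, after fixing suitable vectors in $A$ and $A'$, we obtain from $\varphi$ a nonzero form on $E\otimes E'$, where $E=\rp_{(z,k-z)}X$ and $E'=\rp_{(z,k'-z)}X'$. This form is an eigenvector for $\GL(V_0)$. By Lemma \ref{bottom}, it is nonzero on $E^\circ\otimes E'$. By \eqref{bz}, there is no nonzero invariant pairing between $\Gamma_z$ and any twist of $E'/E'^\circ$. So the form is nonzero on $E^\circ\otimes E'^\circ$. By Lemma \ref{bottom}, this space is the image of $X^\circ\otimes X'^\circ$. This ends the proof. \qed

\section{Construction of roofs}\label{roofs}

\subsection{Reduced roofs}
In this section $\pi$ and $\s$ are irreducible, of arbitrary degrees.

\begin{defi}
A \emph{roof} for $(\pi,\s)$ is an irreducible module $\Pi$ together with embeddings
\[
a:\Pi\to\pi\times Z,\qquad b:\Pi\to Y\times\s,
\]
where $Y$ and $Z$ are Whittaker modules. The \emph{map of the roof} is
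\[
\phi=b\circ a^\#:Z^\#\times\pi\to Y\times\s,
\]
whose image is $b(\Pi)$. The roof is \emph{reduced} if $\phi^0\neq0$.
\end{defi}

As before, $D$ is the left derivative of order $\deg Y$.

\begin{lemm}\label{floorsupp}
Let $X$ be co-Whittaker and $Y$ be a Whittaker module, with generic constituents $\kappa$ and $\kappa'$. Let $\phi:X\times\pi\to Y\times\s$ have a nonzero floor. Then some $\tau\otimes\kappa$ occurs in a Jacquet module of $\s$, and some $\kappa'\otimes\tau'$ occurs in a Jacquet module of $\pi$. In particular:
\begin{enumerate}
\item $\supp(X)\leq\supp(\s)$, and $\supp(X)$ is banal if $\s$ is thin;
\item $\supp(Y)\leq\supp(\pi)$, and $\supp(Y)$ is banal if $\pi$ is thin.
\end{enumerate}
\end{lemm}

\begin{proof}
Dualizing $\phi^0$ gives an embedding $\s\to(D\pi)^\#\times X^\#$. The image of its adjoint contains some $\tau\otimes\kappa$, because $\kappa$ is the socle of $X^\#$. Similarly, the adjoint of $\phi$ maps the open cell of $\rp(X\times\pi)$ onto a nonzero submodule of $Y\otimes\s$, which contains $\kappa'\otimes\s$. The first factor of this open cell comes from $\rp(\pi)$. The last assertions follow from Lemma \ref{thinlem}.
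\end{proof}

When $\s$ is thin, Lemma \ref{lambda} therefore allows us to take $Z=\La(C)$, with $C$ banal, in any reduced roof. In the next statement, equalities of maps hold up to nonzero scalars.

\begin{prop}\label{square}
Let $(\Pi,a,b)$ be a reduced roof for $(\pi,\s)$ with $Z=\La(C)$, and let $\phi$ be its map.
\begin{enumerate}
\item Let $\rho_0$ be a minimal element of $C$. Let $\De$, $\delta$ and $\Pi_1\subseteq\pi\times\La(C-\De)$ be given by Proposition \ref{peel}. There are an irreducible $\s_1$ and embeddings $b_1:\Pi_1\to Y\times\s_1$ and $\iota:\s\to\s_1\times\delta$ such that $\Pi_1$ is a reduced roof for $(\pi,\s_1)$, and
\begin{equation}\label{onestep}
(b_1\times1)|_\Pi=(1\times\iota)\,b,\qquad\overline b\circ D(j_{\Pi_1})\circ\op=\iota^\#\,(1\times\overline{b_1}).
\end{equation}
\item There are an irreducible $\tau$ and embeddings $a_0:\s\to\tau\times Z$ and $b_0:\pi\to Y\times\tau$ such that
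\begin{equation}\label{sq}
(b_0\times1)\,a=(1\times a_0)\,b,\qquad\phi^0=a_0^\#\,(1\times\overline{b_0}).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{kkko}(3), the map $a^\#$ is the composite of the surjections
\[
X(C)\times\pi\to\delta\times X(C-\De)\times\pi\to\delta\times\Pi_1\xrightarrow{\ j_{\Pi_1}\ }\Pi .
\]
By the transitivity of $\op$, the floor $\phi^0$ factors through $g=\overline b\circ D(j_{\Pi_1})\circ\op$. So $g\neq0$, and Lemma \ref{descent} applies to $A=\Pi_1$. It gives $\s_1$, $\iota$ and a map $b_1:\Pi_1\to W_y\times\s_1$ satisfying the first equality in \eqref{onestep}. This equality shows that $b_1\times1$ maps $\Pi$ into $Y\times\s_1\times\delta$. As $\Pi_1$ is irreducible, $b_1$ takes its values in $Y\times\s_1$.

The map $\delta\times\s_1\to\s$ induced by $g$ is proportional to $\iota^\#$, by Lemma \ref{kkko}(3). This is the second equality. Let $\phi_1$ be the map of the roof $\Pi_1$. Then $\phi^0$ is $\iota^\#(1\times\phi_1^0)$, preceded by the surjection induced by $X(C)\to\delta\times X(C-\De)$. Hence $\phi_1^0\neq0$. This proves (1).

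We prove (2) by induction on $C$. If $C$ is empty, take $\tau=\s$. Otherwise take the $\tau$ and $b_0$ attached to $\Pi_1$, and let $a_0$ be the composite
\[
\s\to\s_1\times\delta\to\tau\times\La(C-\De)\times\delta\subseteq\tau\times\La(C).\qedhere
\]
\end{proof}

The rest of this section is devoted to the following theorem.

\begin{theo}\label{necessity}
If $\s$ is thin and $\Bb(\pi,\s)\neq0$, then $(\pi,\s)$ has a reduced roof.
\end{theo}

We use induction on $\deg\pi+\deg\s$. The case where this sum is $0$ is trivial. Otherwise we are in Case (A) or Case (B) of Corollary \ref{steps}, and all the inequalities stated there are equalities. We will use the following consequence of Proposition \ref{inject} and Corollary \ref{steps}:
\begin{equation}\label{unique}
\dim\Hom(X\times\pi,Y\times\s)\leq1\quad\text{for $X$ co-Whittaker and $Y$ a Whittaker module.}
\end{equation}

\subsection{Case (A)}
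Put $T=\rho\times\pi'$, and let $T_0$ be the kernel of $T\to\pi$. Since $\Bb(\pi,\s)=\Bb(T,\s)$, the restriction map $\Bb(T,\s)\to\Bb(T_0,\s)$ is zero. By Proposition \ref{inject}, for $X$ co-Whittaker and $Y$ a Whittaker module,
\begin{equation}\label{factorA}
\text{every map }X\times T\to Y\times\s\text{ factors through }X\times\pi .
\end{equation}

By induction, $(\pi',\s)$ has a reduced roof $(\Pi',a',b')$, with map $\phi'$ and with $Z=\La(C)$. Let $\tau,a_0,b_0$ be given by Proposition \ref{square}(2). Replace $Z$ by the smallest submodule such that $a_0(\s)\subseteq\tau\times Z$. By \eqref{sq} and the injectivity of $b_0$, we still have $a'(\Pi')\subseteq\pi'\times Z$, and \eqref{sq} remains true. Put $X=Z^\#$.

\smallskip
\emph{Suppose first that $Z$ begins with $\rho$.} By Lemma \ref{lambda}(3), there is a nonzero map $u:Z\to\rho\times Z_1$, where $Z_1=\La(C-\rho)$. Consider
\[
\phi=\phi'\circ(u^\#\times1):Z_1^\#\times T\to Y\times\s .
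\]
The restriction of $\phi^0$ to $Z_1^\#\times\rho\times D\pi'$ is $a_0^\#(u^\#\times\overline{b_0})$. This is nonzero, because $(1\times u)a_0\neq0$ by the minimality of $Z$. By \eqref{factorA}, $\phi$ induces a map $Z_1^\#\times\pi\to Y\times\s$. This map has image $b'(\Pi')$ and a nonzero floor. Dualizing the surjection $Z_1^\#\times\pi\to\Pi'$, we see that $\Pi'$ is a reduced roof for $(\pi,\s)$.

\smallskip
\emph{Suppose now that $Z$ does not begin with $\rho$.} Then neither does $X$, so the standard operator $J:X\times\rho\to\rho\times X$ is regular. Let $w:\rho\times Y\to Y^+$ be the quotient map onto the image of $\rho\times Y$ in a space $W_k$. Then $Y^+$ is a Whittaker module, and $\Ker(w)$ is not generic. Define
\[
\phi=(w\times1)(1\times\phi')(J\times1):X\times T\to Y^+\times\s,\qquad
f=(w\times1)(1\times b_0):T\to Y^+\times\tau .
\]
The map $f$ is nonzero by Lemma \ref{three}, since $\rho\times Y'$ is generic for every nonzero $Y'\subseteq Y$. We claim that, up to a nonzero scalar,
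\begin{equation}\label{floorA}
\phi^0=a_0^\#\,(1\times\overline f).
\end{equation}
To see this, omit $w$, and compare the two maps on the open cell of the Jacquet module, with values in $(\rho\times Y)\otimes\s$. By Frobenius reciprocity for $\rho\times Y$, it is enough to compare them after applying $\rp_{(\deg\rho,\deg Y)}$. By transitivity, this amounts to using two open cells in succession, first for $\rho$ and then for $Y$. On the first one, the adjoint of $J$ is the identity. On the second one we get the floor of $\phi'$, which is given by \eqref{sq}. This proves \eqref{floorA}.

In particular $\phi^0\neq0$. By \eqref{factorA}, $\phi$ vanishes on $X\times T_0$. Since $\tau$ is irreducible and $a_0^\#\neq0$, equation \eqref{floorA} shows that $\overline f$ vanishes on the derivative of $T_0$. So $f(T_0)=0$, and $f(T)\simeq\pi$.

The image of $\phi$ is contained in that of $(w\times1)(1\times b')$, and by \eqref{sq}
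\[
(1\times a_0)(w\times1)(1\times b')=(f\times1)(1\times a')\quad\text{on }\rho\times\Pi' .
\]
Thus the image of $\phi$ embeds in $f(T)\times Z\simeq\pi\times Z$. Any irreducible submodule of this image is therefore a roof for $(\pi,\s)$. By \eqref{unique}, the map of this roof is proportional to the map induced by $\phi$. So the roof is reduced.

\subsection{Case (B)}
Here $\rho$ is supercuspidal and $\pi$ does not end with $\rho$. So the standard operator $J:\rho\times\pi\to\pi\times\rho$ is regular.

Let $\s'$ be any irreducible module, and let $(\Pi',a',b')$ be a reduced roof for $(\pi,\s')$ with $Z=\La(C)$. As $\dim\Wh(X(C)\times\rho)=1$, the module $X(C)\times\rho$ has a smallest generic submodule $X^+$, and $X^+$ is co-Whittaker. Let $I$ be the image of
\[
\Psi:X^+\times\pi\subseteq X(C)\times\rho\times\pi\xrightarrow{\ 1\times J\ }X(C)\times\pi\times\rho\xrightarrow{\ a'^\#\times1\ }\Pi'\times\rho .
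\]

\begin{lemm}\label{floorB}
The map $\phi=(b'\times1)\Psi:X^+\times\pi\to Y\times(\s'\times\rho)$ has a nonzero floor. In particular $I\neq0$.
\end{lemm}

\begin{proof}
Let $\tau,a_0,b_0$ be given by Proposition \ref{square}(2). Then $\tau$ does not end with $\rho$; we also write $J$ for the regular operator $\rho\times\tau\to\tau\times\rho$. By \eqref{mult} and \eqref{sq}, the floor $\phi^0$ is the surjection $1\times\overline{b_0}$ followed by
\[
(a_0^\#\times1)(1\times J):X^+\times\tau\to\s'\times\rho .
\]
The dual of this last map is
\[
\rho\times\s'\xrightarrow{\ 1\times a_0\ }\rho\times\tau\times Z\xrightarrow{\ J\times1\ }\tau\times\rho\times Z\to\tau\times(X^+)^\# .
\]
Let $Z_0\neq0$ be the smallest submodule such that $a_0(\s')\subseteq\tau\times Z_0$. The adjoint of the dual map sends the open cell onto $\tau\otimes Z_0^+$, where $Z_0^+$ is the image of $\rho\times Z_0$ in $(X^+)^\#$. The module $\rho\times Z_0$ is generic, and the kernel of $\rho\times Z\to(X^+)^\#$ is not. So $Z_0^+\neq0$.
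\end{proof}

\begin{lemm}\label{keyB}
Assume that $C+\rho$ is banal. Assume also that $(b'\times1)(I)\subseteq Y\times\s$ for an irreducible $\s\subseteq\s'\times\rho$. Then $I$ has an irreducible submodule which embeds in $\pi\times\La(C+\rho)$.
\end{lemm}

\begin{proof}
We use induction on $C$. If $\rho\nu^{-1}\notin C$, then $I\subseteq\Pi'\times\rho$ embeds in $\pi\times\La(C)\times\rho=\pi\times\La(C+\rho)$, and we are done.

Otherwise there is a $\rho_0\in C$ which is minimal in $C+\rho$. Apply Proposition \ref{square}(1) to $\Pi'$ and $\rho_0$. This gives $\De$, $\delta=L(\De)$, a reduced roof $\Pi_1'$ for $(\pi,\s_1')$, and maps $b_1'$ and $\iota$. From now on $\mu$, $m$, $j$ and $j'$ refer to this $\delta$. By Proposition \ref{peel},
\begin{equation}\label{mumin}
\mu(\Pi_1')+m(\rho)=\mu(\pi)+m(C+\rho-\De).
\end{equation}

Let $X_1^+$ and $I_1\subseteq\Pi_1'\times\rho$ be attached to $\Pi_1'$ in the way that $X^+$ and $I$ are attached to $\Pi'$. By Lemma \ref{lambda}, $X_1^+$ is a quotient of $X(C+\rho-\De)$, and $\delta\times X_1^+$ is a quotient of $X(C+\rho)$. So $\delta\times X_1^+$ is the smallest generic submodule of $\delta\times X(C-\De)\times\rho$, and it is the image of $X^+$ there. It follows that
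\[
I=v(\delta\times I_1),\quad\text{where }v=j_{\Pi_1'}\times1 .
\]
By Lemma \ref{lower}, $\mu(I_1)\geq\mu(\Pi_1')+m(\rho)$. We distinguish two cases.

\smallskip
\emph{First case: $\mu(I_1)=\mu(\Pi_1')+m(\rho)$.} Lemma \ref{lower} gives
\begin{equation}\label{vfactor}
v=(1\times j'_\rho)\,j_{I_1}\quad\text{on }\delta\times I_1 .
\end{equation}
The dual of a nonzero quotient of $I_1$ embeds in $\pi\times\La(C+\rho-\De)$. By Lemma \ref{lower} and \eqref{mumin}, every such quotient has the same $\mu$ as $I_1$.

We want to apply Lemma \ref{descent} to $A=I_1$. For $s$ we take the adjoint of the map
\[
\mathrm{Im}(j_{I_1})\xrightarrow{\ 1\times j'_\rho\ }I\xrightarrow{\ b'\times1\ }Y\times\s .
\]
Let $\Sigma\neq0$ be the image of the map $DI_1\to\s_1'\times\rho$ adjoint to $b_1'\times1$. By \eqref{vfactor} and the second equality in \eqref{onestep}, the map $g$ of Lemma \ref{descent} is the composite
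\[
\delta\times DI_1\to\delta\times\Sigma\subseteq\delta\times\s_1'\times\rho\xrightarrow{\ \iota^\#\times1\ }\s'\times\rho .
\]
By Lemma \ref{three}, $\iota^\#\times1$ is nonzero on $\delta\times\Sigma'$ for every nonzero $\Sigma'\subseteq\Sigma$. So $g\neq0$, and $\Sigma$ is the smallest quotient through which $g$ factors. Lemma \ref{descent} now shows that $\Sigma$ is irreducible.

We have $(b_1'\times1)(I_1)\subseteq Y\times\Sigma$, so the induction hypothesis applies to $I_1$. It gives an irreducible $\Pi_1\subseteq I_1$ which embeds in $\pi\times\La(C+\rho-\De)$. By Lemma \ref{three}, $v(\delta\times\Pi_1)$ is a nonzero submodule of $I$. By \eqref{vfactor}, it is a quotient of $j_{I_1}(\delta\times\Pi_1)$. The latter is therefore nonzero, and so it is the irreducible module $\mathrm{Im}(j_{\Pi_1})$. Thus $v(\delta\times\Pi_1)$ is irreducible. It embeds in $\Pi_1\times\delta$, hence in $\pi\times\La(C+\rho)$ by Lemma \ref{lambda}(1).

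\smallskip
\emph{Second case: $\mu(I_1)>\mu(\Pi_1')+m(\rho)$.} By Lemma \ref{lower}, the image $U\neq0$ of $j_{I_1}$ lies in $\Pi_1'\times\Ker(j'_\rho)$. So $\rho$ is linked to $\De$. Since $\rho_0$ is minimal in $C+\rho$, this means that $\De^+=\De+\rho$. By \eqref{ranktwo}, $U\subseteq\Pi_1'\times\delta^+$, where $\delta^+=L(\De^+)$.

The product $\delta\times\delta^+$ is irreducible, so $m(\delta^+)=\mu(\delta^+)$. We also have $U\subseteq I_1\times\delta$. Therefore Lemma \ref{lower} and \eqref{ranktwo} give
\[
\mu(I_1)+\mu(\delta)\geq\mu(U)\geq\mu(\Pi_1')+\mu(\delta^+)=\mu(\Pi_1')+\mu(\rho)+\mu(\delta).
\]
So $\mu(I_1)=\mu(\Pi_1')+\mu(\rho)$, and $j_{I_1}=(1\times j_\rho)\,v$. In particular, the map
\[
1\times j_\rho:\Pi_1'\times\delta\times\rho\to\Pi_1'\times\delta^+
\]
is nonzero on $I$.

By the first equality in \eqref{onestep}, the injection $b_1'\times1\times1$ sends $I$ into $Y\times\widetilde\s$. Here $\widetilde\s=(\iota\times1)(\s)$ is an irreducible submodule of $\s_1'\times\delta\times\rho$. Hence $1\times j_\rho$ is nonzero on $\widetilde\s$, and so it is injective on $\widetilde\s$. It is therefore injective on $I$. Thus $I$ embeds in
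\[
\Pi_1'\times\delta^+\subseteq\pi\times\La(C-\De)\times\delta^+ .
\]
By Lemma \ref{lambda}(1), this module embeds in $\pi\times\La(C+\rho)$.
\end{proof}

We can now treat Case (B). By induction, $(\pi,\s')$ has a reduced roof, with $Z=\La(C)$. Let $\phi$ be the map of Lemma \ref{floorB}. Since $\Bb(\pi,\s)=\Bb(\pi,\s'\times\rho)$, the map from this space to $\Bb(\pi,(\s'\times\rho)/\s)$ is zero. By Proposition \ref{inject}, the image of $\phi$ therefore lies in $Y\times\s$.

As $\phi^0\neq0$ and $\s$ is thin, Lemma \ref{floorsupp} shows that $C+\rho$ is banal. By Lemma \ref{keyB}, some irreducible submodule of $I$ is a roof for $(\pi,\s)$, with $Z=\La(C+\rho)$. By \eqref{unique}, the map of this roof is proportional to $\phi$ preceded by the surjection $X(C+\rho)\times\pi\to X^+\times\pi$. So the roof is reduced. This ends the proof of Theorem \ref{necessity}. \qed

\section{Proof of the main theorems}\label{end}

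Let $\pi$ and $\s$ be irreducible representations of $G_{n+1}$ and $G_n$, and put $\pi_0=\pi\nu^{-1/2}$. By \eqref{corank},
\[
\Hom_{G_n}(\pi,\s)=\Bb(\pi_0,\s).
\]
By Lemma \ref{whit}, condition (b) of Theorem \ref{MAIN} says that $(\pi_0,\s)$ has a roof.

\begin{proof}[Proof of Theorem \ref{MAIN}]
The map of a roof is nonzero, so (b) implies (a) by Proposition \ref{inject}.

Assume (a). If $\s$ is thin, then $(\pi_0,\s)$ has a reduced roof by Theorem \ref{necessity}. Its degree is at most $2n+1$ by Lemma \ref{floorsupp}.

If $\pi$ is thin, then so is $\pi_0^\vee$. The symmetry of $\Pp$ gives $\Bb(\s^\vee,\pi_0^\vee)=\Bb(\pi_0,\s)\neq0$. So there is an irreducible $\Pi$, of degree at most $2n+1$, which embeds in $\s^\vee\times Z$ and in $Y\times\pi_0^\vee$ for Whittaker modules $Y,Z$. Then $\Pi^\theta$ embeds in $Z^\theta\times\s$ and in $\pi_0\times Y^\theta$. It is thus a roof for $(\pi_0,\s)$.
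\end{proof}

\begin{proof}[Proof of Theorem \ref{EXPL}]
If $\Ir_{\mathfrak c}(\pi_0)\simeq\Il_{\mathfrak k}(\s)$, this representation is a roof, by Corollary \ref{pierirule} and Lemma \ref{lambda}. So $\Hom_{G_n}(\pi,\s)\neq0$.

Conversely, suppose that this space is nonzero, and let $\Pi$ be a reduced roof given by Theorem \ref{necessity}. By Lemma \ref{floorsupp}, the supports $C$ of $Z$ and $K$ of $Y$ are banal, with $C\leq\supp(\s)$ and $K\leq\supp(\pi_0)$. By Lemma \ref{lambda}, $\Pi$ embeds in $\pi_0\times\La(C)$ and in $\La(K)\times\s$. Corollary \ref{pierirule} now provides $\mathfrak c$ and $\mathfrak k$.
\end{proof}

\end{document}
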